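\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fq}{\mathbb F_q}

\begin{document}

\title[Automatic sequences as columns, by self-similarity]{Automatic
sequences as columns of linear cellular automata: a proof by
self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rowland and Yassawi identified the $p$-automatic sequences over a finite
field of characteristic $p$ with the columns of linear cellular automata
with memory, started from eventually periodic rows. We give a short proof
of their theorem that invokes neither Christol's theorem nor Furstenberg's
results on diagonals. It rests on the observation that, for suitable rules
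over $\Fq$, column $qm$ is column $m$ slowed down by a factor of $q$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The history of one cell of a cellular automaton forms a column of the
spacetime diagram, and one can ask which sequences arise in this way from
simple initial conditions. For linear rules over a finite field $\Fq$ of
characteristic $p$, the answer is known. Litow and Dumas~\cite{LD} showed
that a finite initial configuration produces $p$-automatic columns. By
allowing the rule to consult several earlier rows, Rowland and Yassawi
obtained a converse~\cite[Theorem~1.1]{RY}.

\begin{theorem}[Rowland--Yassawi]\label{main}
For a sequence $(u_n)_{n\geq 0}$ in $\Fq$, the following are equivalent.
\begin{enumerate}
\item The sequence is $p$-automatic.
\item Some linear cellular automaton with memory over $\Fq$, started from
rows that are eventually periodic in both directions, has the sequence as
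a column of its spacetime diagram.
\end{enumerate}
\end{theorem}

Their proof passes, in both directions, through algebraic series and
diagonals of rational functions, by the theorems of
Christol~\cite{Christol,CKMR} and Furstenberg~\cite{Furstenberg}. To build
the cellular automaton, they normalize an algebraic equation by a
proposition of Furstenberg, normalize it a second time to make the rule
local, apply Furstenberg's formula for a simple root as a diagonal, and
then repair the first rows. We know of no other proof of this implication.
The opposite implication has been studied further for rules without
memory. The whole diagram is treated in~\cite{AHPPS}, automatic initial
conditions in~\cite{RYmeasures}, and finite groups in~\cite{CDM}. The last
of these papers also realizes every morphic sequence as a column, with no
requirement that the rule be linear.

Here we prove Theorem~\ref{main} directly. The idea is as follows. Take a
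linear rule all of whose spatial displacements are congruent to $1$
modulo~$q$, and grow a diagram from a single cell. Then column $qm$ is
column $m$ slowed down by a factor of $q$. Cell $1$ therefore finds slowed
copies of its own history in cells $q,q^2,\dots$, and the local rule at
that one cell becomes a recurrence that expresses its $n$th value through
its values at times near $n/q,n/q^2,\dots$. A dimension count shows that
every automatic sequence comes from such a recurrence. In the other
direction, we apply the finite-kernel criterion for automaticity to the
diagram itself. That criterion, Theorem~\ref{kernel}, is the only result
we quote.

Several ingredients are classical, and we include their proofs. The
finiteness argument in Theorem~\ref{columns_are_automatic} adapts to
two-sided periodic rows the usual argument with Cartier operators; see
\cite{Christol,DL,RYcongruences}. The dimension count in
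Proposition~\ref{equation} combines the elementary half of Christol's
theorem with Ore's lemma~\cite[Section~12.2]{AS}. The division by a
polynomial that follows it is standard (see \cite{CY}, and compare
\cite{BCCD}), and initial terms are split off in \cite{Furstenberg,RY} as
well. Our rules have the same general shape as those of~\cite{RY}, and the
conclusion of Proposition~\ref{selfsimilar} could also be extracted from
Furstenberg's formula. What we believe to be new is its proof by
self-similarity, which makes that formula unnecessary.

Section~\ref{definitions} fixes notation, Section~\ref{columns} contains
the proof, and Section~\ref{examples} illustrates the construction.

\section{Definitions and notation}\label{definitions}

As in \cite{MOW,LD,RY}, we write diagrams as generating series. An
\emph{array} is a formal sum
\[
E=\sum_{n\geq0}\sum_{m\in\mathbb Z}a_{n,m}t^nx^m
 =\sum_{n\geq0}R_n(x)\,t^n=\sum_{m\in\mathbb Z}E_m(t)\,x^m
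\]
with arbitrary entries $a_{n,m}\in\Fq$. We call $R_n$ its $n$th \emph{row}
and $E_m$ its $m$th \emph{column}. A row may be infinite in both
directions. Any array can still be multiplied by an element of
$\Fq[t,x,x^{-1}]$, since this only forms a finite linear combination of
translates.

\begin{definition}
A \emph{linear cellular automaton with memory $d\geq1$} over $\Fq$ is given
by Laurent polynomials $C_1,\dots,C_d\in\Fq[x,x^{-1}]$, any of which may be
zero. An array is a \emph{spacetime diagram} for it if
\[
R_n=C_1R_{n-1}+\dots+C_dR_{n-d}\qquad\text{for all } n\geq d.
\]
The rows $R_0,\dots,R_{d-1}$ are the \emph{initial conditions}.
\end{definition}

We call $P=1-\sum_{i=1}^dC_it^i$ the \emph{rule polynomial}. Thus $E$ is a
spacetime diagram exactly when $PE$ vanishes in all rows $n\geq d$. Since
$P\equiv1 \pmod t$, any array $E$ can be recovered from $PE$ one row at a
time.

\begin{definition}
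A sequence $(u_n)_{n\geq0}$ is \emph{$p$-automatic} if a deterministic
finite automaton with output returns $u_n$ on reading the base-$p$ digits
of $n$.
\end{definition}

For $0\leq r<q$, the \emph{Cartier operator} $\Lambda_r$ acts on arrays by
\[
\Lambda_rE=\sum_{n\geq0}\sum_{m\in\mathbb Z}a_{qn+r,\,qm}\,t^nx^m.
\]
In particular it acts on power series in $t$. The \emph{$q$-kernel} of
$F\in\Fq\llbracket t\rrbracket$ is the smallest set of series that contains
$F$ and is closed under $\Lambda_0,\dots,\Lambda_{q-1}$.

\subsection{Classical results}

We use automaticity only through Eilenberg's criterion, in the following
form~\cite[Theorems~6.6.2 and~6.6.4]{AS}.

\begin{theorem}\label{kernel}
A sequence $(u_n)_{n\geq0}$ in $\Fq$ is $p$-automatic if and only if the
$q$-kernel of $\sum_{n\geq0}u_nt^n$ is finite.
\end{theorem}

Raising to the $q$th power is additive and fixes $\Fq$. Hence
\begin{equation}\label{Frobenius}
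S(t,x)^q=S(t^q,x^q)
\end{equation}
for every Laurent series $S$ in $t$ with coefficients in $\Fq[x,x^{-1}]$.
Since $\Lambda_r(t^{qi}x^{qj}E)=t^ix^j\Lambda_rE$, it follows that
\begin{equation}\label{Cartier}
\Lambda_r(P^qE)=P\,\Lambda_rE
\end{equation}
for every array $E$ and every $P\in\Fq[t,x,x^{-1}]$.

\section{Columns of linear cellular automata}\label{columns}

Theorem~\ref{main} is the conjunction of
Theorems~\ref{columns_are_automatic} and~\ref{automatic_are_columns}. We
first show that columns are automatic.

\begin{theorem}\label{columns_are_automatic}
Let $E$ be a spacetime diagram of a linear cellular automaton with memory
over $\Fq$. If its initial rows are eventually periodic in both directions,
then all of its columns are $p$-automatic.
\end{theorem}

\begin{proof}
By translation it suffices to treat column $0$. Let $d$ be the memory and
$P$ the rule polynomial. Say that a row is \emph{$\ell$-periodic outside
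$[-h,h]$} if its restrictions to $m>h$ and to $m<-h$ both have period
$\ell$. The finitely many nonzero rows of $PE$ are linear combinations of
translates of the initial rows, so they all have this property for some
$\ell,h\geq1$. Enlarge $h$ so that the exponents of $x$ in $P$ lie in
$[-h,h]$.

Let $\mathcal N$ be the set of arrays that vanish in rows $n\geq d$ and
whose rows are $\ell$-periodic outside $[-h,h]$. This set is finite. Since
$PY$ determines $Y$, the set of arrays
$\mathcal E=\{Y: PY\in\mathcal N\}$ is also finite, and it contains $E$.

If $Y\in\mathcal E$, then $P^qY=P^{q-1}\cdot PY$ vanishes in rows
$n\geq qd$, and its rows are $\ell$-periodic outside $[-qh,qh]$. By
\eqref{Cartier},
\[
P\,\Lambda_rY=\Lambda_r(P^qY)\in\mathcal N,
\]
so $\Lambda_rY\in\mathcal E$. Column $0$ of $\Lambda_rY$ is
$\Lambda_r(Y_0)$. Hence the finite set $\{Y_0:Y\in\mathcal E\}$ contains the
$q$-kernel of $E_0$, and Theorem~\ref{kernel} applies.
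\end{proof}

The next proposition is the main step toward the converse.

\begin{proposition}\label{selfsimilar}
Let $B,A_1,\dots,A_k\in t\,\Fq[t]$, and suppose that
$G\in\Fq\llbracket t\rrbracket$ satisfies
\begin{equation}\label{recurrence}
G=B+\sum_{i=1}^kA_iG^{q^i}.
\end{equation}
Then $G$ is column $1$ of the array
\[
E=\sum_{j\geq0}W^j,\qquad\text{where}\quad
W=Bx+\sum_{i=1}^kA_ix^{1-q^i}.
\]
\end{proposition}

\begin{proof}
Since $t$ divides $W$, the sum defines an array whose rows are Laurent
polynomials, with top row $1$. Every exponent of $x$ in $W^j$ is congruent
to $j$ modulo~$q$. The part of $E$ that lies in columns divisible by $q$ is
therefore $\sum_{j\geq0}W^{qj}$, which is $E(t^q,x^q)$ by
\eqref{Frobenius}. In other words,
\[
E_{qm}(t)=E_m(t^q)=E_m(t)^q\qquad\text{for all } m\in\mathbb Z.
\]
In particular $E_{q^i}=E_1^{q^i}$. Also $E_0(t)=E_0(t^q)$, so $E_0$ is the
constant $1$. Now the coefficient of $x^1$ in $E=1+WE$ reads
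\[
E_1=BE_0+\sum_{i=1}^kA_iE_{q^i}=B+\sum_{i=1}^kA_iE_1^{q^i}.
\]
Thus $E_1$ satisfies \eqref{recurrence}. As $t$ divides every $A_i$, that
equation determines each coefficient of a power series solution from the
earlier ones. Hence $E_1=G$.
\end{proof}

It remains to attach an equation of the form \eqref{recurrence} to a given
automatic sequence.

\begin{proposition}\label{equation}
If $F\in\Fq\llbracket t\rrbracket$ has a finite $q$-kernel, then $F=U+DG$,
where $U,D\in\Fq[t]$ and $G\in\Fq\llbracket t\rrbracket$ satisfies
\eqref{recurrence} for some $k\geq 0$ and $B,A_1,\dots,A_k\in t\,\Fq[t]$.
\end{proposition}

\begin{proof}
Let $V\subseteq\Fq((t))$ be the span of the $q$-kernel over $\Fq(t)$, and
let $S_1,\dots,S_e$ be any basis of $V$. The span of $S_1^q,\dots,S_e^q$
contains the $q$th power of every element of $V$. It therefore contains
$V$, because each $S$ in the $q$-kernel equals
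$\sum_{r=0}^{q-1}t^r(\Lambda_rS)^q$. By dimension, $S_1^q,\dots,S_e^q$ is
again a basis of $V$. So $S\mapsto S^q$ maps $V$ into itself and preserves
linear independence there. Take the least $k\geq0$ for which
$F,F^q,\dots,F^{q^k}$ are dependent. The first $k$ of these series are
independent, hence so are the last $k$, and therefore
\begin{equation}\label{Ore}
F=\sum_{i=1}^kb_iF^{q^i}\qquad\text{with } b_i\in\Fq(t).
\end{equation}

Choose a polynomial $D\neq0$ such that every $b_iD$ lies in $t\,\Fq[t]$,
and put $A_i=b_iD^{q^i-1}\in t\,\Fq[t]$. By \eqref{Ore}, the additive map
$L(S)=S-\sum_{i=1}^kA_iS^{q^i}$ vanishes at $F/D$. Write
\[
F/D=H+G\qquad\text{with } H\in\Fq[t^{-1}]\text{ and }
G\in t\,\Fq\llbracket t\rrbracket.
\]
Then $B:=L(G)$ lies in $t\,\Fq\llbracket t\rrbracket$ and equals the Laurent
polynomial $-L(H)$. So $B\in t\,\Fq[t]$, which gives \eqref{recurrence}.
Likewise $U:=F-DG=DH$ is both a power series and a Laurent polynomial, so
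it is a polynomial.
\end{proof}

\begin{theorem}\label{automatic_are_columns}
Every $p$-automatic sequence $(u_n)_{n\geq0}$ in $\Fq$ is a column of a
spacetime diagram, with finitely supported rows, of a linear cellular
automaton with memory over $\Fq$.
\end{theorem}

\begin{proof}
By Theorem~\ref{kernel} and Proposition~\ref{equation}, we can write
$\sum_{n\geq0}u_nt^n=U+DG$. Take $W$ and $E$ from
Proposition~\ref{selfsimilar}. The array
\[
Y=xU+DE
\]
has finitely supported rows, and its column $1$ is $U+DG$. Put $P=1-W$.
Then $P\equiv1\pmod t$, and $PY=xUP+D$ is a polynomial in $t$. So $Y$ is a
spacetime diagram with rule polynomial $P$, for any memory $d$ that exceeds
the $t$-degrees of $P$ and $PY$.
\end{proof}

This completes the proof of Theorem~\ref{main}.
Theorem~\ref{automatic_are_columns} retains the finitely supported initial
conditions of \cite[Theorem~3.3]{RY}. The consequences drawn there for
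automata without memory and for subshifts
\cite[Corollaries~3.4 and~3.5, Theorem~1.2]{RY} therefore follow as before.

\section{Examples}\label{examples}

A relation \eqref{Ore} can be computed from a finite automaton by
elimination, as described in \cite[Section~4]{RY}. Any such relation will
do, and from it the formulas above give the rule and the initial rows
explicitly. In the following examples $q=2$.

\begin{example}
The simplest nontrivial case of Proposition~\ref{selfsimilar} is
$G=t+tG^2$, with solution $G=t+t^3+t^7+t^{15}+\cdots$. Here
$W=t(x+x^{-1})$, so $E$ is the diagram of rule~$90$ grown from one cell.
Cell $1$ adds the values of its two neighbors. One of them is nonzero only
at time $0$, and the other repeats the history of cell $1$ at half speed.
\end{example}

\begin{example}
The Thue--Morse series $F=t+t^2+t^4+t^7+\cdots$ satisfies
$tF=(1+t)F^2+(1+t^4)F^4$. Taking $D=t^2$, we find $H=t^{-1}+1$ and
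\[
U=t+t^2,\qquad A_1=t+t^2,\qquad A_2=t^5+t^9,\qquad B=t^2+t^9.
\]
The rows of $Y$ then satisfy
\[
R_n=x^{-1}R_{n-1}+(x+x^{-1})R_{n-2}+x^{-3}R_{n-5}+(x+x^{-3})R_{n-9}
\]
for $n\geq12$. This is the mirror image of the rule in
\cite[Example~4.1]{RY}.
\end{example}

\begin{example}
The Baum--Sweet sequence is determined by $u_0=1$, $u_{2n+1}=u_{4n}=u_n$,
and $u_{4n+2}=0$, so $F=tF^2+F^4$. Taking $D=t$, we find $H=t^{-1}+1$ and
\[
U=1+t,\qquad A_1=t^2,\qquad A_2=t^3,\qquad B=t^2+t^3.
\]
The rows of $Y$ satisfy
\[
R_n=(x+x^{-1})R_{n-2}+(x+x^{-3})R_{n-3}
\]
for $n\geq5$. The first ten are displayed below. Column $1$ is in bold, and
zeros in the other columns are left blank.
\[
\begin{array}{c|cccccccccccc}
n\backslash m&-7&-6&-5&-4&-3&-2&-1&0&1&2&3&4\\ \hline
0& & & & & & & & &\mathbf 1& & & \\
1& & & & & & & &1&\mathbf 1& & & \\
2& & & & & & & & &\mathbf 0& & & \\
3& & & & & & &1& &\mathbf 1& & & \\
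4& & & & &1& & & &\mathbf 1& & & \\
5& & & & & &1& & &\mathbf 0&1& & \\
6& & & & & & & & &\mathbf 0& & & \\
7& &1& & &1& &1& &\mathbf 1&1&1& \\
8& & &1& & & & & &\mathbf 0& &1& \\
9&1& &1&1& & & & &\mathbf 1& &1&1
\end{array}
\]
The memory is $5$. The automaton in \cite[Example~4.3]{RY}, which is built
from a longer equation for $F$, has memory $27$.
\end{example}

\end{document}
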